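\documentclass[letterpaper]{amsart}

\usepackage[letterpaper,left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}

\title{Sums of primes and the slot task}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We prove that the $k$-slot task has no wait-free solution for any number $n$ of processes
    once $k\geq 9$. For $9\leq k<n$ it remains unsolvable when the processes are given
    $(2n-k)$-renaming. Hence these two tasks are not equivalent, which answers a question of
    Imbs, Rajsbaum and Raynal.

    \vspace{10pt}
    \paragraph{Mathematics Subject Classification 2020.}
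    Primary: 68Q85, 68W15. Secondary: 11P32.
\end{abstract}

\maketitle

\section{Introduction}

A system of $n$ asynchronous processes solves the \emph{$M$-renaming} task if each process
chooses a name in $[M]=\{1,\dots,M\}$ and no two choose the same name. It solves the
\emph{$k$-slot} task, where $1\leq k\leq n$, if each process chooses a value in $[k]$ and,
whenever all $n$ processes choose, every value is chosen at least once. The processes communicate
through read/write memory, and they can be told apart only by identifiers drawn from a large set.
Algorithms are required to be \emph{wait-free}, so that a process reaches its decision however
many of the others stop. The $n$-slot task is the same as $n$-renaming, and the $2$-slot task is
known as \emph{weak symmetry breaking}. The model is recalled in Section~\ref{sec:main}.

Two classical results will be used. The first is that $(2n-1)$-renaming is wait-free
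solvable~\cite{abdpr,bg}. The second is the following theorem of Casta\~neda and Rajsbaum, which
reflects the fact that the binomial coefficients $\binom{q}{i}$ with $0<i<q$ have a common prime
factor when $q$ is a prime power. For us a prime power is always greater than $1$.

\begin{theorem}[\cite{cr1}; see also \cite{ap,cirr}]\label{thm:cr}
    Let $q$ be a prime power. Every wait-free read/write algorithm for $q$ processes with outputs
    in $\{0,1\}$ has an execution in which $q$ processes output and all the outputs are equal.
\end{theorem}

For every other $n\geq 2$ the $2$-slot task is solvable~\cite{cr2}, contrary to what had been
believed for some time. It is then natural to ask how many values can be filled when $n$ is far
from a prime power. Write $\sigma(n)$ for the largest $k$ such that the $k$-slot task for $n$
processes is wait-free solvable. Merging two values turns a solution for $k$ into one for $k-1$,
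so the solvable cases are exactly those with $k\leq\sigma(n)$. Theorem~\ref{thm:cr} says that
$\sigma(n)=1$ if $n$ is a prime power, and it follows easily that $\sigma(n)\leq e+1$ if $n-e$ is
a prime power. This estimate is unbounded in $n$, and we know of no better one in the literature.

Imbs, Rajsbaum and Raynal~\cite{irr} placed the slot and renaming tasks in the larger family of
\emph{generalized symmetry breaking} tasks, which was studied further in~\cite{cirr}. One task is
said to \emph{implement} another if the second has a wait-free solution that uses the first as a
black box. Two tasks are \emph{equivalent} if each implements the other. The $k$-slot task is
equivalent to $(2n-k)$-renaming for trivial reasons when $k=1$ or $k=n$, and by a theorem of
Gafni, Rajsbaum and Herlihy~\cite{grh} when $k=2$. Imbs, Rajsbaum and Raynal showed that the
$(n-1)$-slot task implements $(n+1)$-renaming. They asked whether the $k$-slot task implements
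$(2n-k)$-renaming in general, and whether the two tasks are always equivalent.

We show that they are not equivalent. For $c\geq 0$, write $\sigma(n,c)$ for the largest $k$ such
that $(n+c)$-renaming implements the $k$-slot task for $n$ processes. Clearly
$\sigma(n)\leq\sigma(n,c)$ for all $c$. Our main result bounds these numbers in terms of additive
decompositions of $n$.

\begin{theorem}\label{thm:main}
    Let $c,e\geq 0$, and let $n=e+q_1+\cdots+q_r$, where $q_1,\dots,q_r$ are prime powers such
    that
    \begin{equation}\label{eq:room}
        q_i\leq c+1+q_{i+1}+\cdots+q_r\qquad\text{for }1\leq i\leq r.
    \end{equation}
    Then
    \[\sigma(n,c)\leq 2^r-1+e.\]
\end{theorem}

The $q_i$ need not be powers of one prime. Obstructions that come from different primes
accumulate, and so Goldbach's problem enters. With the three primes theorem, we obtain a bound that
does not depend on $n$.

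\begin{theorem}\label{thm:slot}
    Let $n$ be a positive integer. Then:
    \begin{enumerate}
        \item\label{s:1} $\sigma(n)\leq 8$, and $\sigma(n)\leq 7$ if $n$ is odd;
        \item\label{s:2} $\sigma(n)\leq 3$ if $n$ is a sum of two prime powers, and
            $\sigma(n)\leq 4$ if $n-1$ is.
    \end{enumerate}
\end{theorem}

In particular, no generalized symmetry breaking task that has at least nine values and requires
each of them to be chosen is wait-free solvable. The next theorem answers the question on
equivalence. It also determines, up to a constant factor, how many values renaming can fill.

\begin{theorem}\label{thm:equiv}
    Consider a system of $n$ processes.
    \begin{enumerate}
        \item\label{e:1} If $9\leq k\leq n-1$, then $(2n-k)$-renaming does not implement the
            $k$-slot task.
        \item\label{e:2} The same is true if $4\leq k\leq n-1$ and $n-k+4$ is a sum of two prime
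            powers, or if $5\leq k\leq n-1$ and $n-k+5$ is a sum of two prime powers.
        \item\label{e:3} For every $c\geq 1$,
            \[\left\lfloor\frac{n+c}{c+1}\right\rfloor\leq\sigma(n,c)<16\,\frac{n+c}{c+1}.\]
            The first inequality is an equality if $c+1$ and $(n+c+1)/(c+1)$ are both powers
            of~$2$.
    \end{enumerate}
\end{theorem}

Equivalence would have given $\sigma(n,c)\geq n-c$, whereas for $c\leq n$ the true order of
magnitude is $n/c$. Goldbach's conjecture implies that $9$ may be replaced by $5$ in
Theorem~\ref{thm:equiv}\eqref{e:1}, and that $\sigma(n)\leq 4$ for all $n$. Both statements hold
unconditionally for $n\leq 4\cdot 10^{18}$ by~\cite{ohp}, and $\sigma(n)\leq 4$ for all $n$
outside a set of density zero by~\cite{mv}.

Three things are not decided here. We do not know whether the $k$-slot task always implements
$(2n-k)$-renaming. For $3\leq k\leq 8$ we obtain inequivalence only in the cases listed in
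Theorem~\ref{thm:equiv}\eqref{e:2}. Finally, we do not prove that $\sigma(n)\geq 3$ for any $n$.

The proof of Theorem~\ref{thm:main} uses Theorem~\ref{thm:cr} as a black box, together with the
standard device of letting some processes finish before the others start. Decompositions of an
integer into a sum of primes play a comparable part in Mostowski's work on the axiom of choice for
finite sets~\cite{mostowski}.

\section{Proof of Theorems~\ref{thm:slot} and~\ref{thm:equiv} assuming Theorem~\ref{thm:main}}

The arithmetic input is the three primes theorem, which is due to Vinogradov for large integers and
to Helfgott in general.

\begin{theorem*}[Helfgott~\cite{helfgott}]
    Every odd integer $m\geq 7$ is a sum of three primes.
\end{theorem*}

The qualitative conclusion of Theorem~\ref{thm:slot} needs less. For instance, Tao's
theorem~\cite{tao} that every odd integer greater than $1$ is a sum of at most five primes gives
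$\sigma(n)\leq 32$ by the same argument.

\begin{proof}[Proof of Theorem~\ref{thm:slot} assuming Theorem~\ref{thm:main}]
    Take $c=n-1$. Then \eqref{eq:room} holds for every decomposition of $n$, since $q_i\leq n$.
    Therefore $\sigma(n)\leq\sigma(n,n-1)\leq 2^r-1+e$ whenever $n-e$ is a sum of $r$ prime
    powers. Part~\eqref{s:2} is the case where $r=2$ and $e\in\{0,1\}$.

    For \eqref{s:1}, we may assume that $n\geq 7$, because $\sigma(n)\leq n$. Let $e=0$ if $n$ is
    odd and $e=1$ if $n$ is even. Then $n-e$ is odd and at least $7$, so we may take $r=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv} assuming Theorem~\ref{thm:main}]
    In \eqref{e:1} and \eqref{e:2}, set $c=n-k$. Then $c\geq 1$ and $2n-k=n+c$, and we must show
    that $\sigma(n,c)<k$.

    We begin with \eqref{e:1}. Let $m$ be whichever of $c+8$ and $c+9$ is odd. Since $k\geq 9$,
    the integer $e=n-m$ satisfies $0\leq e\leq k-8$. Write $m=q_1+q_2+q_3$ with primes
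    $q_1\geq q_2\geq q_3$. If $c=1$, so that $m=9$, use the decomposition $5+2+2$. We check
    \eqref{eq:room}. As $q_2,q_3\geq 2$, we have
    \[q_1\leq m-4\leq c+5\leq c+1+q_2+q_3\]
    and
    \[q_2\leq\frac{m-2}{2}\leq\frac{c+7}{2}\leq c+3\leq c+1+q_3.\]
    If $c\geq 2$, then $q_3\leq\lfloor(c+9)/3\rfloor\leq c+1$, and if $c=1$, then $q_3=2=c+1$.
    Theorem~\ref{thm:main} now gives $\sigma(n,c)\leq 7+e\leq k-1$.

    For \eqref{e:2}, the hypothesis provides an integer $m\in\{c+4,c+5\}$ with $m\leq n$ and
    $m=q_1+q_2$, where $q_1\geq q_2$ are prime powers. If $c=1$ or $c=2$, we may take $m=c+4$,
    with the decomposition $3+2$ or $3+3$. In all cases $q_1\leq m-2\leq c+3\leq c+1+q_2$. The
    inequality $q_2\leq c+1$ is visible for $c\leq 2$, and follows from $q_2\leq(c+5)/2$ for
    $c\geq 3$. Since $e=n-m\leq k-4$, we find that $\sigma(n,c)\leq 3+e\leq k-1$.

    We turn to \eqref{e:3}. For the lower bound, let $k=\lfloor(n+c)/(c+1)\rfloor$ and partition
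    $[n+c]$ into $k$ classes, each with at least $c+1$ elements. Each process obtains a name and
    outputs the number of its class. When $n$ names have been chosen only $c$ are unused, so
    every class has been met.

    For the upper bound, we may assume that $n\geq 7$, because $\sigma(n,c)\leq n$ and
    $(n+c)/(c+1)\geq 1$. Let $u$ be the largest power of $2$ not exceeding $c+1$, so that
    $u\geq 2$ and $2u>c+1$. Let $t\geq 0$ be the largest integer with $(2^t-1)u\leq n-7$, and
    set
    \[w=2^tu,\qquad R=n-(2^t-1)u.\]
    By the choice of $t$, we have $7\leq R\leq w+6$. Choose $e\in\{0,1\}$ so that $R-e$ is odd,
    and write $R-e=q_1+q_2+q_3$ with primes $q_1\geq q_2\geq q_3$. Then
    \[n=e+q_1+q_2+q_3+2^{t-1}u+\cdots+2u+u,\]
    where there are $t$ terms after $q_3$. Each of these $t$ terms is a power of $2$ and equals
    $u$ plus the sum of the terms after it. So \eqref{eq:room} holds for them. Since
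    $c+1+(2^t-1)u\geq w$, it holds for the three primes provided that
    \[q_1\leq w+q_2+q_3,\qquad q_2\leq w+q_3,\qquad q_3\leq w.\]
    The first two inequalities follow from $q_2\leq q_1\leq R-4\leq w+2$. The third follows from
    $q_3\leq\lfloor(w+6)/3\rfloor$ and $w\geq 2$. Now $w\leq n-7+u<n+c$, and
    Theorem~\ref{thm:main} yields
    \[\sigma(n,c)\leq 2^{t+3}=\frac{8w}{u}<16\,\frac{n+c}{c+1}.\]

    Finally, suppose that $c+1$ is a power of $2$ and that $n=(2^r-1)(c+1)$. The prime powers
    $q_i=2^{r-i}(c+1)$, for $1\leq i\leq r$, have sum $n$ and satisfy \eqref{eq:room} with
    equality. Hence $\sigma(n,c)\leq 2^r-1=\lfloor(n+c)/(c+1)\rfloor$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is to run the processes in groups of sizes $q_1,\dots,q_r$, one group after another.
Theorem~\ref{thm:cr} forces each group to miss half of the values that are still unused.
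Condition~\eqref{eq:room} ensures that the group could have produced the answers of the renaming
black boxes by itself, so that these are of no help to it.

We use the usual model; see~\cite{hs,cirr}. In an \emph{algorithm for $n$ processes}, at most $n$
processes take part in any execution. They have distinct positive integers as identifiers, and the
program of a process is deterministic and depends only on its identifier. Each process owns a cell
of shared memory. In one step it may write to its cell, or take a \emph{snapshot}, which returns the
contents of all the cells written so far, labelled by the identifiers of their owners. This memory
has the same power as read/write registers~\cite{aadgms}. A process may also output a value, after
which it takes no further steps. The steps of different processes are interleaved arbitrarily. The
algorithm is \emph{wait-free} if no process takes infinitely many steps in any execution.

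Some authors restrict the identifiers to $[N]$ for a fixed $N\geq 2n-1$, or allow identifiers only
to be compared. This does not affect solvability, because any algorithm may be preceded by a
comparison-based algorithm for $(2n-1)$-renaming~\cite{cirr}.

A black box for a task is modelled by an \emph{object}, which each process may call at most once.
A call is a single step. It may return any value for which the values returned so far can be
completed to a legal output for $n$ processes. Thus an $M$-renaming object may return any element
of $[M]$ that it has not returned before. An algorithm may use any number of objects, and it must
be correct however they answer.

Call a finite execution \emph{complete} if every process that takes part in it has output a value.
The empty execution is complete.

\begin{lemma}\label{lem:layer}
    Let $\Acal$ be a wait-free algorithm for $n$ processes that uses $(n+c)$-renaming objects and
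    has outputs in $[k]$. Let $E$ be a complete execution of $\Acal$ with $m$ participants, and
    let $U\subseteq[k]$. Suppose that $q$ is either $1$ or a prime power, and that
    \[m+q\leq n\qquad\text{and}\qquad 2q-1\leq n+c-m.\]
    Then $E$ extends to a complete execution with $m+q$ participants in which the $q$ new outputs
    either all lie in $U$ or all lie outside $U$.
\end{lemma}

\begin{proof}
    If $q=1$, we run one new process alone until it outputs. Assume then that $q$ is a prime
    power. We construct an algorithm $\Bcal$ for $q$ processes that uses no objects.

    Let $I$ be an integer exceeding every identifier that occurs in $E$. Each object $X$ has
    returned at most $m$ names during $E$. We may therefore fix distinct names
    \[x_1(X),\dots,x_{2q-1}(X)\in[n+c]\]
    that $X$ has not returned. These names, the integer $I$, and the contents of the memory at the
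    end of $E$ are constants in the program of $\Bcal$.

    The process of $\Bcal$ with identifier $i$ simulates the process of $\Acal$ with identifier
    $I+i$, as follows.
    \begin{enumerate}
        \item It performs a write by updating a component of its own cell reserved for that
            purpose.
        \item It performs a snapshot by taking a snapshot, extracting the reserved components that
            have been written, and adjoining the cells left by $E$.
        \item It performs a call to an object $X$ by running a wait-free read/write algorithm for
            $(2q-1)$-renaming among $q$ processes. A separate instance of this algorithm is used
            for each $X$, in its own component of the cells. If the instance returns $j$, the
            answer to the call is $x_j(X)$.
        \item When the simulated process outputs a value $v$, it outputs $1$ if $v\in U$ and $0$
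            otherwise.
    \end{enumerate}

    Consider an execution of $\Bcal$. Place each simulated write and snapshot at the step that
    performs it, place each simulated call at the step where its instance of renaming returns, and
    omit calls that never return. The answers attributed to any one object are distinct from one
    another and from its answers in $E$. So $E$, followed by this sequence of simulated steps, is
    an execution of $\Acal$. It has at most $m+q\leq n$ participants. Since $\Acal$ is wait-free,
    each simulated process takes finitely many steps in it. Each of these costs the simulating
    process finitely many steps, because the renaming algorithm is wait-free. Hence $\Bcal$ is
    wait-free.

    By Theorem~\ref{thm:cr}, there is an execution of $\Bcal$ in which $q$ processes output the
    same bit. The corresponding execution of $\Acal$ is the required extension of $E$.
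\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose that $\Acal$ solves the $k$-slot task for $n$ processes using $(n+c)$-renaming
    objects, and that $k\geq 2^r+e$. For $0\leq i\leq r$, we construct a complete execution $E_i$
    of $\Acal$ with $e+q_1+\cdots+q_i$ participants, in which at least $2^{r-i}$ elements of
    $[k]$ are not output by any process.

    To obtain $E_0$, run $e$ processes one after another, each until it outputs. They output at
    most $e$ values, which leaves at least $2^r$ unused.

    Now let $1\leq i\leq r$ and suppose that $E_{i-1}$ has been constructed. It has
    $m=n-(q_i+\cdots+q_r)$ participants. Thus $m+q_i\leq n$, and \eqref{eq:room} gives
    \[n+c-m=q_i+(c+q_{i+1}+\cdots+q_r)\geq 2q_i-1.\]
    Choose disjoint sets $U$ and $V$, each consisting of $2^{r-i}$ values that are unused in
    $E_{i-1}$. Let $E_i$ be the extension given by Lemma~\ref{lem:layer} for $q_i$ and $U$. If the
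    new outputs all lie in $U$, then the values in $V$ remain unused. If they all lie outside $U$,
    then the values in $U$ remain unused. This completes the induction.

    In $E_r$, all $n$ processes output and some value in $[k]$ is never chosen. This contradicts
    the assumption that $\Acal$ solves the $k$-slot task.
\end{proof}

\section{Examples}

The smallest case in which our results separate the two tasks is $n=5$ and $k=4$. Here the
renaming objects have six names, and the decomposition is $5=3+2$. The first three processes can
answer their own calls using five of the names, so they can be made to miss two of the four values.
They leave at least three names free in each object. This is enough for the last two processes to
answer their own calls, and so these two can be made to miss one of the two remaining values. By
Theorem~\ref{thm:equiv}\eqref{e:2}, the same failure occurs with $k=n-1$ for every $n\geq 5$.
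Together with the algorithm of~\cite{irr}, this shows that the $(n-1)$-slot task is strictly
stronger than $(n+1)$-renaming for all $n\geq 5$.

The next example shows what is gained by using more than one prime. The largest prime power below
$n=1360$ is $1331=11^3$, so a single application of Theorem~\ref{thm:cr} gives only
$\sigma(1360)\leq 30$. The decomposition $1360=677+683$ gives $\sigma(1360)\leq 3$. On the other
hand, $959$ is not a sum of two prime powers, since none of the numbers $959-2^a$ with
$1\leq a\leq 9$ is a prime power. The best we obtain is $\sigma(959)\leq 4$, from
$959=1+479+479$.

We close with a slot task and a renaming task neither of which implements the other. Let $n=8$.
The decomposition $8=4+4$ satisfies \eqref{eq:room} with $c=3$, so $11$-renaming does not implement
the $4$-slot task. Conversely, suppose that some algorithm solves $11$-renaming using $4$-slot
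objects. Run three processes to completion, one after another, and answer every call of the $i$th
with the value $i$. Then admit five more processes, and answer all of their calls with the value
$4$. These answers are legal, because they agree with the output $(1,2,3,4,4,4,4,4)$. Since the
answers are constant, the last five processes are in effect running a read/write algorithm, and
they choose distinct names from the eight that the first three left unused. Divide these eight
names into two sets of four. By Theorem~\ref{thm:cr} with $q=5$, there is an execution in which all
five names lie in the same set, which is impossible.

\begin{thebibliography}{99}

\bibitem{aadgms}
Y.~Afek, H.~Attiya, D.~Dolev, E.~Gafni, M.~Merritt, and N.~Shavit,
\emph{Atomic snapshots of shared memory}, J. ACM \textbf{40} (1993), 873--890.

\bibitem{abdpr}
H.~Attiya, A.~Bar-Noy, D.~Dolev, D.~Peleg, and R.~Reischuk,
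\emph{Renaming in an asynchronous environment}, J. ACM \textbf{37} (1990), 524--548.

\bibitem{ap}
H.~Attiya and A.~Paz,
\emph{Counting-based impossibility proofs for set agreement and renaming},
J. Parallel Distrib. Comput. \textbf{87} (2016), 1--12.

\bibitem{bg}
E.~Borowsky and E.~Gafni,
\emph{Immediate atomic snapshots and fast renaming},
Proceedings of the 12th ACM Symposium on Principles of Distributed Computing, 1993, pp.~41--51.

\bibitem{cirr}
A.~Casta\~neda, D.~Imbs, S.~Rajsbaum, and M.~Raynal,
\emph{Generalized symmetry breaking tasks and nondeterminism in concurrent objects},
SIAM J. Comput. \textbf{45} (2016), 379--414.

\bibitem{cr1}
A.~Casta\~neda and S.~Rajsbaum,
\emph{New combinatorial topology bounds for renaming: the lower bound},
Distrib. Comput. \textbf{22} (2010), 287--301.

\bibitem{cr2}
A.~Casta\~neda and S.~Rajsbaum,
\emph{New combinatorial topology bounds for renaming: the upper bound},
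J. ACM \textbf{59} (2012), Article 3.

\bibitem{grh}
E.~Gafni, S.~Rajsbaum, and M.~Herlihy,
\emph{Subconsensus tasks: renaming is weaker than set agreement},
Distributed Computing (DISC 2006), Lecture Notes in Comput. Sci., vol.~4167, Springer, 2006,
pp.~329--338.

\bibitem{helfgott}
H.~A.~Helfgott,
\emph{The ternary Goldbach conjecture is true}, arXiv:1312.7748.

\bibitem{hs}
M.~Herlihy and N.~Shavit,
\emph{The topological structure of asynchronous computability},
J. ACM \textbf{46} (1999), 858--923.

\bibitem{irr}
D.~Imbs, S.~Rajsbaum, and M.~Raynal,
\emph{The universe of symmetry breaking tasks},
Structural Information and Communication Complexity (SIROCCO 2011), Lecture Notes in Comput. Sci.,
vol.~6796, Springer, 2011, pp.~66--77.

\bibitem{mv}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{mostowski}
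A.~Mostowski,
\emph{Axiom of choice for finite sets}, Fund. Math. \textbf{33} (1945), 137--168.

\bibitem{ohp}
T.~Oliveira e Silva, S.~Herzog, and S.~Pardi,
\emph{Empirical verification of the even Goldbach conjecture and computation of prime gaps up to
$4\cdot 10^{18}$}, Math. Comp. \textbf{83} (2014), 2033--2060.

\bibitem{tao}
T.~Tao,
\emph{Every odd number greater than $1$ is the sum of at most five primes},
Math. Comp. \textbf{83} (2014), 997--1038.

\end{thebibliography}

\end{document}
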